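\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,enumitem,geometry,hyperref}
\usepackage[all,cmtip]{xy}
\setlist{leftmargin=1.2cm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\im}{\operatorname{Im}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Eq}{\mathsf{Eq}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Existence and optimality of noetherian forms]{Factorization systems have noetherian forms, but monoids have no optimal one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

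\begin{abstract}
We prove that a proper factorization system underlies a noetherian form if and only if it is well-powered and co-well-powered and admits binary intersections and cointersections. We then extend the existence of an optimal noetherian form from duals of toposes and semi-abelian categories to all well-powered, finitely cocomplete, Barr exact protomodular categories. Optimal forms do not exist in general: there is none for monoids.
\end{abstract}

\maketitle

\section*{Introduction}

A noetherian form \cite{GJ19} attaches to each object of a category a lattice of `clusters', which move along morphisms much as subgroups move along group homomorphisms. Its axioms are self-dual, and they suffice for the isomorphism theorems and the diagram lemmas of homological algebra. Such a form determines a proper factorization system. It is natural to ask which factorization systems arise in this way, and which of them have an \emph{optimal} form, one that is isomorphic to a subform of every other noetherian form with the same factorization system.

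Janelidze and van Niekerk \cite{JN26} answered both questions positively for the systems satisfying six conditions (B0--5), or their duals. These conditions describe the noetherian forms with an exact meet decomposition, and they hold in semi-abelian categories, Grandis exact categories and duals of toposes. They fail for rings with identity. That paper leaves open a question of J.~Gray, whether every Barr exact protomodular category has a noetherian form, and it asks for interesting optimal forms having neither an exact meet nor an exact join decomposition.

Noetherian forms are now known for all algebraic categories \cite{vN}. The furthest advance we know of is the transfer theory of Dayaram, Janelidze and van Niekerk \cite{DJN26}. It shows that a system has a noetherian form exactly when there is a `transfer functor' to sets, that is, a conservative functor preserving both classes, intersections and cointersections. Such functors are then constructed for many essentially algebraic and topological categories, and well-powered ideally exact categories \cite{J24} are also covered. On the side of optimality, further exact join decompositions appear in \cite{J26}, and the optimal form over groups is shown to be unique in \cite{DJK26}.

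We settle the existence question completely. Binary intersections of subobjects, binary cointersections of quotients and the evident size restriction, all known to be necessary, turn out to be sufficient (Theorem~\ref{ThmExist}). So a transfer functor never has to be looked for, and Gray's question has a positive answer, subject only to size. One might then hope that every such system has an optimal form. We construct one under conditions strictly weaker than (B0--5) (Theorem~\ref{ThmOpt}). They hold in every well-powered Barr exact protomodular category with finite colimits, and rings with identity provide an optimal form with neither decomposition. The general hope is false, however, even for varieties: monoids, with surjections and injections, have no optimal noetherian form (Theorem~\ref{ThmMon}).

Several of our tools are borrowed. The calculus of Section~2 is a variant of the sequent calculus for free bifibrations of Clarke, Scherer and Zeilberger \cite{CSZ25}, in the tradition of Whitman's treatment of free lattices \cite{W41}. The rules by which we rewrite terms are those behind the pyramid construction of \cite{GJ19}. Lattices are produced by MacNeille's completion \cite{M37}. Section~3 develops the description by subquotients given in \cite{JN26}, and in Section~4 we test a full operator on small objects, as is done for groups in \cite{DJK26}.

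Section~1 removes the lattice operations from the axioms of a noetherian form. Section~2 proves the existence theorem, and Sections~3 and~4 contain the positive and the negative result on optimality. Section~5 records what remains open.

\section{Interval forms}

\subsection*{Forms over a bicategory} We first recall the notions we need, and then restate the noetherian axioms so that they make sense when the fibres are only posets.

\begin{convention}
`Set' refers to a fixed universe, and categories need not be small. A \emph{bicategory} is a category $\mathbb C$ with a proper factorization system $(\E,\M)$. Subobjects and quotients are taken relative to $\M$ and $\E$, the identity being the least quotient. The letters $m,n$ always denote morphisms in $\M$, and $e,d$ morphisms in $\E$. Duality reverses morphisms and the order of clusters, and exchanges $\E$ with $\M$.
\end{convention}

\begin{definition}
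A bicategory is \emph{admissible} when:
\begin{itemize}
\item[(A1)] any two $\M$-morphisms with a common codomain have a pullback, and any two $\E$-morphisms with a common domain have a pushout;
\item[(A2)] each object has only a set of subobjects and only a set of quotients.
\end{itemize}
\end{definition}

A \emph{form} $F$ over $\mathbb C$ consists of sets $F(X)$ of \emph{clusters} and, for each $f\colon X\to Y$, a relation $\le_f$ from $F(X)$ to $F(Y)$. Each $\le_{1_X}$ must be a partial order, written $\le$, and $S\le_f T\le_g U$ must imply $S\le_{gf}U$. The form \emph{has images} if there are maps $f_*$ and $f^*$ with
\[S\le_{gf}T\iff f_*S\le_g T,\qquad S\le_{fg}T\iff S\le_g f^*T.\]
Then $f_*$ is left adjoint to $f^*$, and both are functorial in $f$. (In \cite{JN26} they are written $f\cdot S$ and $T\cdot f$.) When the fibres are bounded, put $\im f=f_*\top$ and $\ker f=f^*\bot$. An \emph{embedding} of $S$ is a morphism with image $S$ through which every morphism with image below $S$ factors uniquely. A \emph{quotient} of $S$ is defined dually.

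A form is \emph{orean} if it has images and its fibres are bounded lattices. An orean form is \emph{noetherian} when:
\begin{itemize}
\item[(N1)] $f^*f_*S=S\vee\ker f$ and $f_*f^*T=T\wedge\im f$;
\item[(N2)] every $f$ is a quotient of $\ker f$ followed by an embedding of $\im f$;
\item[(N3)] binary joins of kernels are kernels, and binary meets of images are images.
\end{itemize}
It is a noetherian form \emph{over the bicategory} $(\mathbb C,\E,\M)$ if $\E$ is its class of quotients and $\M$ its class of embeddings.

A \emph{full operator} $\tau\colon G\to F$ is a family of maps $G(X)\to F(X)$ such that $S\le_f T$ if and only if $\tau S\le_f\tau T$. This is the same as an isomorphism onto a subform. A noetherian form over a bicategory is \emph{optimal} if it has a full operator to every noetherian form over that bicategory.

\begin{definition}
An \emph{interval form} over an admissible bicategory is a form with images, whose fibres are bounded posets, satisfying the following conditions and their duals.
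\begin{itemize}
\item[(I1)] $m^*m_*=1$, and every cluster below $\im m$ is in the range of $m_*$.
\item[(I2)] If $\im m\le \im n$, then $m$ factors through $n$.
\item[(I3)] If $mn'=nm'$ is a pullback square, then $m^*\im n=\im n'$.
\end{itemize}
\end{definition}

By (I1) and its dual, $m^*\bot=\bot$ and $e_*\top=\top$. Hence $\im(me)=\im m$ and $\ker(me)=\ker e$. In particular, (I2) remains true with an arbitrary morphism in place of $m$.

\begin{lemma}\label{LemInt}
The quotients and embeddings of a noetherian form make its base category an admissible bicategory. A form is noetherian over an admissible bicategory if and only if it is an interval form whose fibres are lattices.
\end{lemma}

\begin{proof}
We use the following standard facts about a noetherian form, and their duals (see \cite[Section~2]{DJN26}). Its quotients and embeddings constitute a proper factorization system. Embeddings have kernel $\bot$. Two embeddings $m,n$ with a common codomain have a pullback $mn'=nm'$, and $\im(mn')=\im m\wedge\im n$.

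These give (A1). Condition (I1) follows from (N1), and (I2) from the definition of an embedding. Condition (A2) follows from (I2) and its dual. Finally, $m_*m^*\im n=\im m\wedge\im n=m_*\im n'$, and applying $m^*$ gives (I3).

Conversely, take an interval form with lattice fibres. The cluster $m_*m^*T$ is the largest one below $T$ in the range of $m_*$, so it is $T\wedge\im m$. For $f=me$ we obtain $f_*f^*T=m_*e_*e^*m^*T=T\wedge\im f$, which with its dual is (N1). By (I2), $m$ is an embedding of $\im f$, and dually $e$ is a quotient of $\ker f$. This proves (N2). It also identifies the two classes, since embeddings and quotients are unique up to isomorphism. Lastly, $\im m\wedge\im n=m_*m^*\im n=\im(mn')$ by (I3), which with its dual is (N3).
\end{proof}

\subsection*{Terms and the core} The clusters obtained by moving $\bot$ and $\top$ along zigzags can be named using iterated subquotients alone. This is what will keep our fibres small. We work over an admissible bicategory.

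\begin{definition}
\emph{Terms} are defined inductively. The symbols $\bot$ and $\top$ are terms over every object. If $S$ is a term over the domain of $m$, then $\langle m,S\rangle$ is a term over the codomain of $m$. If $S$ is a term over the codomain of $e$, then $[e,S]$ is a term over the domain of $e$. The \emph{value} of a term in an interval form is given by
\[|\bot|=\bot,\qquad|\top|=\top,\qquad|\langle m,S\rangle|=m_*|S|,\qquad |[e,S]|=e^*|S|.\]
\end{definition}

Fix a choice of factorizations and of the squares in (A1), using identities for the pullback of $m$ along itself and the pushout of $e$ along itself. For a term $T$ over the codomain of $m$, define a term $m^\sharp T$ over its domain by $m^\sharp\bot=\bot$, $m^\sharp\top=\top$ and
\begin{align*}
m^\sharp\langle n,T\rangle&=\langle n',m'^\sharp T\rangle, &&\text{where $mn'=nm'$ is the pullback},\\
m^\sharp[e,T]&=[e',m'^\sharp T], &&\text{where $em=m'e'$ is the factorization}.
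\end{align*}
The term $e_\sharp S$ is defined dually.

\begin{lemma}\label{LemCore}
Let $H$ be an interval form, whose fibres are allowed to be large.
\begin{itemize}
\item[(i)] For a pullback $mn'=nm'$ we have $m^*n_*=n'_*m'^*$.
\item[(ii)] $|m^\sharp T|=m^*|T|$ and $|e_\sharp S|=e_*|S|$.
\item[(iii)] The values of terms constitute an interval form $H^\circ$, the \emph{core} of $H$. It is closed in $H$ under images, and its fibres are sets.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (I3), $m^*n_*S\le\im n'$. So by (I1), $m^*n_*S=n'_*U$, where $U=n'^*m^*n_*S=m'^*n^*n_*S=m'^*S$.

(ii) This follows by induction on terms, from (i) and $m^*e^*=e'^*m'^*$.

(iii) By (ii), values are closed under $m_*,m^*,e_*,e^*$, and hence under all images. The conditions (I1--3) are inherited. Let $V_k(X)$ consist of the values of the terms over $X$ of length at most $k$. An isomorphism $i\colon X\to X'$ carries $V_k(X)$ onto $V_k(X')$, because $i_*m_*=(im)_*$ and $i_*e^*=(ei^{-1})^*$. Therefore $m_*V_k(A)$ depends only on the subobject represented by $m\colon A\to X$, and dually. By (A2) and induction on $k$, each $V_k(X)$ is a set.
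\end{proof}

\subsection*{Completion by cuts} Here we show that the missing joins and meets can always be supplied. Recall that the MacNeille completion of a poset is a complete lattice containing it, in which every element is both a join and a meet of elements of the poset \cite{M37}. A complete lattice is its own completion.

\begin{lemma}\label{LemCuts}
For an interval form $P$, the MacNeille completions of its fibres constitute a noetherian form $\widehat P$ over the same bicategory. If $P=F^\circ$ for an interval form $F$ with complete fibres, then there is a full operator $\widehat P\to F$ whose values are meets of clusters from $P$.
\end{lemma}

\begin{proof}
Let $S,T$ range over clusters of $P$, and $c,c'$ over the completions. Put
\[f_*c=\bigvee_{S\le c}f_*S,\qquad f^*c'=\bigwedge_{T\ge c'}f^*T.\]
These maps extend the old ones. Each of $f_*c\le c'$ and $c\le f^*c'$ says that $S\le_f T$ whenever $S\le c$ and $T\ge c'$, and we take this as the definition of $c\le_f c'$. Being a right adjoint, $f^*$ preserves meets, so its functoriality follows from that on $P$. Thus $\widehat P$ is an orean form, with the same bounds as $P$.

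Conditions (I2) and (I3) involve only clusters of $P$. For every $T\ge c$ we have $m^*m_*c\le m^*m_*T=T$, whence $m^*m_*c=c$. If $c\le\im m$, then every $S\le c$ satisfies $S=m_*m^*S\le m_*m^*c$, whence $c=m_*m^*c$. This is (I1). The duals hold in the same way, and Lemma~\ref{LemInt} applies.

For the last statement, let $\theta c$ be the meet in $F$ of all $T\ge c$. If $c\le_f c'$ and $T\ge c'$, then $f^*T\ge c$, so $\theta c\le f^*T$. Taking the meet over $T$ gives $\theta c\le f^*\theta c'$. Conversely, if $\theta c\le_f\theta c'$, $S\le c$ and $T\ge c'$, then $S\le\theta c\le_f\theta c'\le T$. So $c\le_f c'$.
\end{proof}

\section{Existence of noetherian forms}

\subsection*{A calculus of terms} We now order the terms as freely as possible, and show that an interval form results. The bicategory is still assumed admissible.

For $f\colon X\to Y$ and terms $S$ over $X$ and $T$ over $Y$, write $S\vdash_f T$ when this can be derived by the following rules.
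\[\begin{array}{ll@{\qquad}ll}
\text{(L1)}&\bot\vdash_f T & \text{(R1)}& S\vdash_f\top\\[3pt]
\text{(L2)}& S\vdash_{fm}T\ \Rightarrow\ \langle m,S\rangle\vdash_f T & \text{(R2)}& S\vdash_{ef}T\ \Rightarrow\ S\vdash_f[e,T]\\[3pt]
\text{(L3)}& S\vdash_f T\ \Rightarrow\ [e,S]\vdash_{fe}T & \text{(R3)}& S\vdash_f T\ \Rightarrow\ S\vdash_{mf}\langle m,T\rangle
\end{array}\]
Duality exchanges the left rules with the right rules.

\begin{lemma}\label{LemCut}
We have $S\vdash_1 S$, and $S\vdash_f T\vdash_g U$ implies $S\vdash_{gf}U$.
\end{lemma}

\begin{proof}
The first claim follows by induction on $S$. For $\langle m,S\rangle$ use (R3) and then (L2), and for $[e,S]$ argue dually.

For the second, use induction on the total length of the two derivations. Suppose the first ends in a left rule. If this is (L1), so is the conclusion. Otherwise, apply the induction hypothesis to its premise and $T\vdash_g U$, and then apply the same rule. The case where the second derivation ends in a right rule is dual.

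In the remaining case, $T$ is introduced by a right rule in the first derivation and by a left rule in the second. So $T$ is neither $\bot$ nor $\top$, and by duality we may assume $T=\langle m,T'\rangle$. Then $f=mf'$, and the premises are $S\vdash_{f'}T'$ and $T'\vdash_{gm}U$. The induction hypothesis gives $S\vdash_{gmf'}U$.
\end{proof}

\begin{lemma}\label{LemAdj}
The following equivalences and their duals hold:
\[S\vdash_{fm}T\iff\langle m,S\rangle\vdash_f T,\qquad S\vdash_{mf}T\iff S\vdash_f m^\sharp T.\]
\end{lemma}

\begin{proof}
The first follows from (L2), Lemma~\ref{LemCut} and $S\vdash_m\langle m,S\rangle$.

For the backward implication in the second, it suffices to show $m^\sharp T\vdash_m T$. We use induction on $T$, the cases $\bot$ and $\top$ being axioms. From $m'^\sharp T'\vdash_{m'}T'$ we obtain the claim for $T=\langle n,T'\rangle$ by (R3), $nm'=mn'$ and (L2). We obtain it for $T=[e,T']$ by (L3), $m'e'=em$ and (R2).

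The forward implication is proved for all $m$ and $f$ at once, by induction on the derivation of $S\vdash_{mf}T$. Consider its last rule. The cases (L1) and (R1) are immediate.
\begin{itemize}
\item[(L2)] Here $S=\langle n,S'\rangle$ and $S'\vdash_{mfn}T$. Then $S'\vdash_{fn}m^\sharp T$, and (L2) applies.
\item[(L3)] Here $S=[e,S']$, $mf=ge$ and $S'\vdash_g T$. Orthogonality gives $h$ with $g=mh$ and $f=he$. Then $S'\vdash_h m^\sharp T$, and (L3) applies.
\item[(R2)] Here $T=[e,T']$ and $S\vdash_{emf}T'$. As $em=m'e'$, we get $S\vdash_{e'f}m'^\sharp T'$, and (R2) applies.
\item[(R3)] Here $T=\langle n,T'\rangle$, $mf=ng$ and $S\vdash_g T'$. The pullback gives $h$ with $f=n'h$ and $g=m'h$. Then $S\vdash_h m'^\sharp T'$, and (R3) applies.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{LemFree}
Identify $S$ with $T$ when $S\vdash_1T$ and $T\vdash_1 S$. The resulting classes of terms, with the relations $\vdash_f$, constitute an interval form $P$.
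\end{lemma}

\begin{proof}
Postponing the question of size, Lemma~\ref{LemCut} gives a form, with bounds $\bot$ and $\top$. By Lemma~\ref{LemAdj} it has the images
\[m_*S=\langle m,S\rangle,\qquad m^*T=m^\sharp T,\qquad e_*S=e_\sharp S,\qquad e^*T=[e,T].\]
Composing these gives images along all morphisms. The definition of $m^\sharp$ yields (I3). It also yields $m^*m_*S=1_*1^*S=S$, and dually $e_*e^*=1$.

To finish (I1), we show that $S\vdash_f\langle m,\top\rangle$ forces $f_*S$ into the range of $m_*$, by induction on the derivation. There are four possible last rules. For (L1), $f_*S=\bot=m_*\bot$. For (R3), $f$ factors through $m$. For (L2), $S=\langle n,S'\rangle$ and $f_*S=(fn)_*S'$, so the induction hypothesis applies. For (L3), $S=[e,S']$ and $f=ge$, so $f_*S=g_*e_*e^*S'=g_*S'$ and it applies again.

If $\im m\le\im n$, then $\top\vdash_m\langle n,\top\rangle$. Only (R3) has a conclusion of this shape, so $m$ factors through $n$. This proves (I2), and the dual conditions follow by duality. Every cluster is the value of a term, so the fibres are sets by Lemma~\ref{LemCore}(iii).
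\end{proof}

\subsection*{The existence theorem} We can now say exactly which factorization systems have a noetherian form.

\begin{theorem}\label{ThmExist}
For a bicategory, the following conditions are equivalent:
\begin{itemize}
\item[(i)] It has a noetherian form.
\item[(ii)] It has a noetherian form whose fibres are complete lattices.
\item[(iii)] It is admissible.
\end{itemize}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(iii) is part of Lemma~\ref{LemInt}. For (iii)$\Rightarrow$(ii), apply Lemma~\ref{LemCuts} to the form of Lemma~\ref{LemFree}.
\end{proof}

\begin{corollary}\label{CorGray}
A noetherian form exists over:
\begin{itemize}
\item[(i)] every proper factorization system on a well-powered and co-well-powered category with pullbacks and pushouts, for instance on any locally presentable category;
\item[(ii)] the (regular epi, mono) system of every well-powered Barr exact Mal'tsev category, and so of every well-powered Barr exact protomodular category.
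\end{itemize}
\end{corollary}

\begin{proof}
(i) is immediate. In an exact Mal'tsev category, two regular epimorphisms with a common domain have a pushout \cite[Theorem~5.7]{CKP93}. A regular quotient of $X$ is determined by its kernel pair, a subobject of $X\times X$. So (A1) and (A2) hold. Finitely complete protomodular categories are Mal'tsev \cite{BB04}.
\end{proof}

\begin{remark}
Part (ii) answers Gray's question. Well-poweredness is necessary for this factorization system, by Lemma~\ref{LemInt}, and it becomes automatic on passing to a larger universe.

By \cite{DJN26}, a locally small bicategory with a noetherian form has a transfer functor to sets, and also a noetherian form whose fibres are complete algebraic modular lattices. Both conclusions therefore hold for every locally small admissible bicategory.
\end{remark}

\subsection*{Extending a form} The same method lets us prescribe the form on part of the category. This will be needed in Section~4.

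\begin{theorem}\label{ThmExt}
Let $\mathbb D$ be a full subcategory of an admissible bicategory $\mathbb C$, closed under subobjects and quotients. For every interval form $H$ over $\mathbb D$, there is an interval form over $\mathbb C$ whose restriction to $\mathbb D$ is isomorphic to $H^\circ$.
\end{theorem}

\begin{proof}
Let $P$ be the form of Lemma~\ref{LemFree} over $\mathbb C$. A term over an object of $\mathbb D$ involves only objects of $\mathbb D$, so it has a value in $H$. The six rules are valid in every interval form. Hence values are well defined on the clusters of $P$ over $\mathbb D$. By Lemma~\ref{LemCore}(ii), they commute with images along morphisms of $\mathbb D$. Below, images inside $|\cdot|$ are computed in $P$.

Let $\Vdash$ be the relation generated by the six rules and one further, self-dual, axiom:
\begin{itemize}
\item[(H)] $S\Vdash_{hg}T$, whenever the codomain of $g$ lies in $\mathbb D$ and $|g_*S|\le|h^*T|$.
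\end{itemize}
In (H) we may always take $hg$ to be the $(\E,\M)$-factorization of the composite. Indeed, write $g=m_1e_1$, $h=m_2e_2$ and $e_2m_1=m_3e_3$. The three middle objects lie in $\mathbb D$, and by adjointness the hypothesis of (H) is equivalent to $|(e_3e_1)_*S|\le|(m_2m_3)^*T|$.

We claim that for every morphism $k$ whose domain lies in $\mathbb D$,
\begin{equation}\label{EqK}
S\Vdash_f T\quad\Longrightarrow\quad |k^*S|\le|(fk)^*T|.
\end{equation}
Use induction on the derivation. Factoring $k$, we may assume $k\in\M$, and then (L1) and (R1) are clear. For (R2), (L3) and (R3), the required inequality is an instance of the induction hypothesis, because
\[(fk)^*e^*T=(efk)^*T,\qquad k^*e^*S=(ek)^*S,\qquad (mfk)^*m_*T=(fk)^*T.\]
For (L2), take a pullback $km'=mk'$. Lemma~\ref{LemCore}(i) gives
\[|k^*m_*S|=m'_*|k'^*S|\le m'_*|(fmk')^*T|=m'_*m'^*|(fk)^*T|\le|(fk)^*T|.\]
For (H), we have $|k^*S|\le|k^*g^*g_*S|=(gk)^*|g_*S|\le(gk)^*|h^*T|=|(hgk)^*T|$. This proves \eqref{EqK}, and its dual holds too.

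The proofs of Lemmas~\ref{LemCut}, \ref{LemAdj} and \ref{LemFree} now go through for $\Vdash$, once we add the cases in which a derivation is an instance of (H). Up to duality there are four.
\begin{itemize}
\item In Lemma~\ref{LemCut}, let $S\Vdash_{hg}T$ by (H), and let $T\Vdash_f U$. By \eqref{EqK}, $|g_*S|\le|h^*T|\le|(fh)^*U|$. So $S\Vdash_{fhg}U$ by (H).

\item In Lemma~\ref{LemAdj}, let $S\Vdash_{mf}T$ by (H), and factor $f=ne$. Then $|e_*S|\le|n^*m^*T|$, so $S\Vdash_f m^\sharp T$ by (H). Thus images in the new form are given by the same terms as in $P$.

\item In (I1), let $S\Vdash_f\langle m,\top\rangle$ by (H). Factor $f=ne$ and take a pullback $nm'=mn'$. Then $|e_*S|\le\im m'$ in $H$. So $e_*S$ and $m'_*m'^*e_*S$ have the same value, and (H) identifies them. In the new form, therefore, $f_*S=n_*m'_*m'^*e_*S=m_*n'_*m'^*e_*S$.

\item In (I2), let $\top\Vdash_m\langle n,\top\rangle$ by (H), and take a pullback $mn'=nm'$. The domain of $m$ lies in $\mathbb D$, and $\top\le\im n'$ in $H$. So $n'$ is invertible and $m$ factors through $n$.
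\end{itemize}
We obtain an interval form. For $f$ in $\mathbb D$, (H) and \eqref{EqK} with $k=1$ show that $S\Vdash_f T$ if and only if $|S|\le_f|T|$. So the restriction to $\mathbb D$ is isomorphic to $H^\circ$.
\end{proof}

\section{Optimal noetherian forms}

\subsection*{Extreme subquotients} Here we describe a form that sits inside every noetherian form, and determine when it is itself noetherian.

Throughout this section the bicategory is \emph{orean}, which is condition (B0) of \cite{JN26}. This means that $\M$-morphisms have pullbacks, and $\E$-morphisms have pushouts, along arbitrary morphisms, and that the subobjects and the quotients of each object constitute small bounded lattices. Write $0_X$ for the least subobject of $X$. As in \cite{JN26}, an object is \emph{left trivial} if it has no proper subobjects, and \emph{right trivial} if it has no proper quotients. We use two facts and their duals.
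\begin{itemize}
\item[(T1)] Every morphism into a left trivial object is in $\E$. So every morphism from a right trivial object to a left trivial one is invertible.
\item[(T2)] A quotient of a left trivial object is left trivial, as one sees by pulling back a subobject of the quotient. So every morphism from a left trivial object to $Y$ has image $0_Y$. Dually, every morphism from $A$ to a right trivial object factors through each quotient of $A$.
\end{itemize}

\begin{definition}
An \emph{extreme subquotient} of $X$ is a pair $(A,\rho)$, where $A$ is a subobject of $X$ and $\rho\colon A\to A/\rho$ is a quotient such that $A/\rho$ is left trivial or right trivial. We call it \emph{left} if $A/\rho$ is left trivial. Put $(A,\rho)\le_f(B,\sigma)$ when $f$ restricts to $u\colon A\to B$ and $\sigma u$ factors through $\rho$. This defines a form $\Ex$.
\end{definition}

Write $A^\top$ for $A$ paired with its greatest quotient. Every cluster that is not left has this shape. By (T2), $(A,\rho)\le_f B^\top$ just means $fA\subseteq B$. By (T1), if $(A,\rho)\le_f(B,\sigma)$ and $(B,\sigma)$ is left, then so is $(A,\rho)$.

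\begin{lemma}\label{LemEx}
The form $\Ex$ is orean, and it satisfies the conditions (I1--3) for $\M$-morphisms.
\end{lemma}

\begin{proof}
The bounds are $(0_X,1)$ and $X^\top$. The images are
\[f_*(A,\rho)=(fA,\rho'),\qquad f^*(B,\sigma)=(f^{-1}B,\sigma'),\]
where $\rho'$ is the pushout of $\rho$ along $A\to fA$, and $\sigma'$ is the $\E$-part of $f^{-1}B\to B\to B/\sigma$. These pairs are extreme by (T2) and its dual. Their universal properties come from those of the pushout and the pullback, together with orthogonality. We have $f_*A^\top=(fA)^\top$ and $f^*B^\top=(f^{-1}B)^\top$, and $m_*$ merely regards a subquotient of the domain of $m$ as one of its codomain. Conditions (I1--3) for $\M$ follow.

For $A\subseteq C$, write $\rho^C$ for the pushout to $C$ of a quotient $\rho$ of $A$. Write $\sigma|_A$ for the $\E$-part of the restriction to $A$ of a quotient $\sigma$ of $C$. Then $\rho^C\le\sigma$ if and only if $\rho\le\sigma|_A$. Take two clusters $(A_1,\rho_1)$ and $(A_2,\rho_2)$.

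For their join, let $C=A_1\vee A_2$. If one of them is not left, then no upper bound is left, and the join is $C^\top$. Otherwise put $\sigma=\rho_1^C\vee\rho_2^C$. By (T2), $\sigma$ maps both $A_i$ into $0_{C/\sigma}$, and hence maps $C$ into it. So $(C,\sigma)$ is a left cluster and an upper bound. Any upper bound $(D,\delta)$ has $C\subseteq D$ and $\rho_i^C\le\delta|_C$, so it lies above $(C,\sigma)$.

For their meet, let $C=A_1\wedge A_2$. If the clusters are $A_1^\top$ and $A_2^\top$, the meet is $C^\top$. Otherwise one of them is left, and so is every lower bound. Put $\sigma=\rho_1|_C\wedge\rho_2|_C$ and $C_0=\sigma^{-1}0_{C/\sigma}$. Then $(C_0,\sigma|_{C_0})$ is a left cluster and a lower bound. Any lower bound $(D,\delta)$ has $D\subseteq C$ and $\delta^C\le\sigma$. So $D\to C/\sigma$ factors through the left trivial object $D/\delta$, and $D\subseteq C_0$ by (T2). Thus $(D,\delta)\le(C_0,\sigma|_{C_0})$.
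\end{proof}

\begin{lemma}\label{LemEmb}
There is a full operator from $\Ex$ to every noetherian form $F$ over the bicategory.
\end{lemma}

\begin{proof}
Let $m$ and $n$ be the inclusions of $A$ and $B$. Computing in $F$, put
\[\tau(A,\rho)=\begin{cases}m_*\ker\rho&\text{if $(A,\rho)$ is left},\\ \im m&\text{otherwise}.\end{cases}\]
In both cases $m_*\ker\rho\le\tau(A,\rho)\le\im m$.

Suppose $(A,\rho)\le_f(B,\sigma)$, with $fm=nu$. If $(B,\sigma)$ is not left, then $f_*\tau(A,\rho)\le\im(fm)\le\im n=\tau(B,\sigma)$. If it is left, then so is $(A,\rho)$, and we apply $n_*$ to $u_*\ker\rho\le\ker\sigma$.

Conversely, suppose $f_*\tau(A,\rho)\le\tau(B,\sigma)$, so that $f_*\tau(A,\rho)\le\im n$. We first show that $fm=nu$ for some $u$. If $(A,\rho)$ is not left, this is (I2). If it is left, factor $fm=m_1e$. Let $\rho'$ be the pushout of $\rho$ along $e$, and $n'$ the pullback of $n$ along $m_1$. By (I3) and its dual,
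\[\ker\rho'=e_*\ker\rho\le m_1^*\im n=\im n'.\]
The codomain of $\rho'$ is left trivial, so $\rho'n'\in\E$. The dual of (I1) now gives $\im n'=\rho'^*\rho'_*\im n'=\rho'^*\top=\top$. Hence $n'$ is invertible and $u$ exists.

If $(B,\sigma)$ is not left, it is $B^\top$ and we are done. Otherwise $n_*u_*\ker\rho\le n_*\ker\sigma$. So $\ker\rho\le\ker(\sigma u)$, and $\sigma u$ factors through $\rho$.
\end{proof}

For $e\colon X\to Y$, let $K_e=e^{-1}0_Y$, and let $k_e\colon K_e\to0_Y$ be the restriction of $e$. Then $k_e\in\E$ by (T1), and the kernel of $e$ in $\Ex$ is $(K_e,k_e)$. Consider the following conditions.
\begin{itemize}
\item[(C1)] For each $e$, we have $e(e^{-1}B)=B$ for all $B$, and $e^{-1}(eA)=A$ for all $A\supseteq K_e$.
\item[(C2)] Each $e\colon X\to Y$ is the pushout of $k_e$ along $K_e\to X$.
\item[(C3)] For each pushout as on the left below, the top arrow of the induced square on the right is in $\E$, and that square is a pushout.
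\end{itemize}
\[\xymatrix{X\ar[r]^-{e}\ar[d]_-{d}&Y\ar[d]^-{d'}\\ Y'\ar[r]&W}\qquad\qquad
\xymatrix{K_d\ar[r]\ar[d]_-{k_d}&K_{d'}\ar[d]^-{k_{d'}}\\ 0_{Y'}\ar[r]&0_W}\]

\begin{theorem}\label{ThmOpt}
The form $\Ex$ is noetherian over an orean bicategory if and only if (C1--3) hold. In that case it is optimal.
\end{theorem}

\begin{proof}
Optimality is Lemma~\ref{LemEmb}. By Lemmas~\ref{LemInt} and \ref{LemEx}, it remains to compare (C1--3) with the duals of (I1--3).

Condition (C3) says precisely that $e_*\ker d=\ker d'$, which is the dual of (I3).

By (T2), $\ker e\le\ker g$ holds exactly when the restriction of $g$ to $K_e$ factors through $k_e$. As $e$ and $k_e$ are epimorphisms, (C2) is therefore equivalent to the dual of (I2).

The dual of (I1), applied to the clusters $B^\top$ and $A^\top$, gives (C1). Conversely, assume (C1) and (C2). The restriction $u\colon e^{-1}B\to B$ of $e$ is in $\E$, and the pushout of $\sigma u$ along $u$ is $\sigma$. So $e_*e^*(B,\sigma)=(B,\sigma)$. Now let $(A,\rho)\ge\ker e$, and let $v\colon A\to eA$ be the restriction of $e$. Since $K_e\subseteq A$, we have $K_v=K_e$ and $k_v=k_e$. The restriction of $\rho$ to $K_v$ factors through $k_v$, so $\rho=\sigma v$ for some $\sigma$, by (C2) for $v$. Here $\sigma\in\E$, and it has the same codomain as $\rho$. As $A=e^{-1}(eA)$, we conclude that $(A,\rho)=e^*(eA,\sigma)$.
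\end{proof}

\begin{remark}\label{RemB}
Theorem~\ref{ThmOpt} contains the optimality theorem of \cite{JN26}. Conditions (C1), (C2) and the first half of (C3) are the conditions (B1), (B2) and (B5) of that paper. Its condition (B3) says that, for a pushout $Z\to W$ of an $\M$-morphism along a quotient with codomain $Z$, the composite $0_Z\to Z\to W$ is in $\M$. Its condition (B4) says that right trivial objects are left trivial.

We do not need (B4), and (B3) serves only to imply the second half of (C3), as follows. Let $z\colon K_{d'}\to Z$ be the pushout of $k_d$ along $K_d\to K_{d'}$. Then $Z$ is a quotient of $0_{Y'}$, so it is left trivial. By (C2) and pasting of pushouts, $d'$ is the pushout of $z$ along $K_{d'}\to Y$. By (B3), $Z\to W$ is in $\M$. Hence $Z=0_W$ and $z=k_{d'}$.
\end{remark}

\subsection*{Exact protomodular categories} We now verify (C1--3) for a large class of categories in which (B3) and (B4) may fail.

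\begin{theorem}\label{ThmProto}
Every well-powered Barr exact protomodular category with finite colimits has an optimal noetherian form over its (regular epi, mono) factorization system.
\end{theorem}

\begin{proof}
The bicategory is orean, since finite limits and colimits exist. We use two known facts.
\begin{itemize}
\item[(a)] In a regular protomodular category, consider two adjacent commutative squares whose common vertical arrow is a regular epimorphism. If the left square and the outer rectangle are pullbacks, then so is the right square \cite[Chapter~4]{BB04}.
\item[(b)] In an exact Mal'tsev category, for a pushout of regular epimorphisms as in (C3), the comparison $X\to Y\times_W Y'$ is a regular epimorphism \cite[Theorem~5.7]{CKP93}.
\end{itemize}

The first half of (C1) holds by regularity. For the second, apply (a) to the row $K_e\to A\to X$ over the row $0_Y\to eA\to Y$.

For (C2), let $g\colon X\to Z$ restrict to $wk_e$ on $K_e$. Let $I$ be the image of $(e,g)\colon X\to Y\times Z$, and $p\colon I\to Y$ its projection, a regular epimorphism. Images are stable under pullback, so $p^{-1}0_Y$ is the graph of $w$, and $p$ maps it isomorphically onto $0_Y$. Apply (a) to the row $0_Y\to I\xrightarrow{p}Y$ over the row $0_Y\to Y\xrightarrow{1}Y$, with vertical arrows $1,p,1$. It shows that $p$ is invertible. So $g$ factors through $e$.

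For (C3), pull the comparison in (b) back along $0_{Y'}\to Y'$. We obtain a regular epimorphism
\[K_d\to Y\times_W0_{Y'}=K_{d'}\times_{0_W}0_{Y'}.\]
Both $k_{d'}$ and $0_{Y'}\to0_W$ are regular epimorphisms. In a regular category, the pullback of two regular epimorphisms has regular epimorphisms as projections and is also a pushout. Precomposing with the displayed morphism gives both halves of (C3).
\end{proof}

Besides semi-abelian categories and duals of toposes, the theorem covers all protomodular varieties and their slices, and all well-powered ideally exact categories.

\begin{example}\label{ExaRings}
Among rings with identity, the left trivial objects are the quotients of $\mathbb Z$, and only the zero ring is right trivial. Send $(A,\rho)$ to the ordinary kernel $S$ of $\rho$, from which $A=S+\mathbb Z1$ is recovered. This identifies $\Ex$ with the form of additive subgroups closed under multiplication, which is therefore optimal.

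By \cite{JN26}, a noetherian form with an exact meet decomposition exists only when (B0--5) hold, and one with an exact join decomposition only when their duals hold. Here (B3) fails, as noted there: push $\mathbb Z\to\mathbb Q$ out along $\mathbb Z\to\mathbb Z/2$. The dual of (B4) also fails, since $\mathbb Z$ is left trivial but not right trivial. So this optimal form has neither decomposition.
\end{example}

\section{Monoids}

\subsection*{Two noetherian forms} Let $\mathbb C$ be the category of monoids, or that of finite monoids, with surjections as $\E$ and injections as $\M$. It is an admissible bicategory. We construct two forms over it that are economical in incompatible ways.

Finite groups constitute a full subcategory of $\mathbb C$ closed under submonoids and quotients. Their form of subgroups is noetherian and equal to its core. By Theorem~\ref{ThmExt} and Lemma~\ref{LemCuts}, there is a noetherian form $F_1$ over $\mathbb C$ whose fibre over each finite group is its lattice of subgroups.

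Let $\Eq(X)$ be the lattice of all equivalence relations on the underlying set of $X$, with bounds $\Delta$ and $\nabla$. Put $R\le_f R'$ when $f$ maps $R$-related pairs to $R'$-related pairs. This is the form of quotients of pointed sets, pulled back to $\mathbb C$ (cf.\ \cite{JN26,vN}), and it is an interval form. Indeed, (I1), (I3) and the duals of (I1) and (I2) are elementary facts about sets. The image of a submonoid $A$ is $(A\times A)\cup\Delta$, which gives (I2) because $1\in A$. The dual of (I3) holds because the join of two congruences as equivalence relations is a congruence. Let $F_2$ be the completion of the core $\Eq^\circ$.

\begin{lemma}\label{LemSimple}
Let $Q$ be a finite simple group. Every relation in $\Eq^\circ(Q)$ other than $\nabla$ is contained in $(L\times L)\cup\Delta$ for some proper subgroup $L$.
\end{lemma}

\begin{proof}
Use induction on terms, for all monoids isomorphic to $Q$ at once. The cases $\bot$ and $\top$ are clear. For $\langle m,S\rangle$ with $m$ not invertible, take the image of $m$ as $L$. For $[e,S]$ with $e$ not invertible, the codomain of $e$ is trivial and the value is $\nabla$. If $m$ or $e$ is invertible, use the induction hypothesis.
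\end{proof}

\subsection*{Failure of optimality} Inside $F_1$, a kernel in a Klein four-group has to be a subgroup. We show that this leaves no room inside $F_2$.

\begin{theorem}\label{ThmMon}
No noetherian form over the bicategory $\mathbb C$ has full operators to both $F_1$ and $F_2$. So neither monoids nor finite monoids have an optimal noetherian form, not even among the forms with complete fibres.
\end{theorem}

\begin{proof}
Suppose $G$ is such a form. Images and kernels below are those of $G$, and $\im A$ is the image of the inclusion of a submonoid $A$. By Lemma~\ref{LemCuts}, there is a full operator $\tau\colon G\to\Eq$ whose values are intersections of relations in $\Eq^\circ$.

\emph{Step 1. If $V$ is a Klein four-group and $e\colon V\to V/N$ is a quotient, then $\ker e\le\im N$.} The fibre $G(V)$ embeds in $F_1(V)$, which has five elements. The five subgroups of $V$ have distinct images, so $\ker e=\im A$ for some subgroup $A$. Then $\im(eA)=e_*\ker e=\bot$. By (I2), $eA$ is the least submonoid of $V/N$, that is, $A\subseteq N$.

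\emph{Step 2. For the monoid $M=\{1,a,0\}$ with $a^2=0$, we have $\tau\bot=\Delta$.} The submonoids $\{1\}\subset\{1,0\}\subset M$ give a chain of three clusters. Every chain of three equivalence relations on a three-element set starts at $\Delta$. So $\tau\bot\le\tau\im\{1\}=\Delta$.

\emph{Step 3.} Let $C=\{1,t,t^2,t^3\}$ with $t^4=t^2$. Let $X=C\times C$, with generators $x=(t,1)$ and $y=(1,t)$. Let $s\colon X\to C$ be the multiplication, and $K=\ker s$. \emph{We claim that $(x,y)\in\tau K$.}

Define $r\colon C\to M$ by $r(t)=a$. Then $K\le_{rs}\bot$, so $\tau K\le_{rs}\Delta$ by Step~2. Thus $\tau K$ refines the partition of $X$ into $\{1\}$, $\{x,y\}$ and the rest.

Define $p\colon X\to M$ by $p(x)=a$ and $p(y)=0$. It does not factor through $s$, so $K\le_p\bot$ fails. By fullness, $\tau K\le_p\Delta$ fails, so $\tau K$ contains a pair separated by $p$. But $p$ is constant on the first and third blocks of the partition. This proves the claim.

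\emph{Step 4.} Let $B$ be a dihedral subgroup of order $10$ in the alternating group $A_5$. Let $w$ be an involution in $B$, and $V_w=\{1,u,v,w\}$ the Klein four-subgroup of $A_5$ containing it. \emph{We claim that $(u,v)\in\tau\im B$.}

Define $q\colon X\to V_w$ by $q(x)=u$ and $q(y)=v$, and let $e\colon V_w\to V_w/\{1,w\}$ be the quotient. Since $e(u)=e(v)$, the composite $eq$ factors through $s$. Writing $i\colon V_w\to A_5$ for the inclusion, Step~1 gives
\[K\le_q\ker e\le\im\{1,w\}\le_i\im B.\]
So $\tau K\le_{iq}\tau\im B$, and the claim follows from Step~3.

\emph{Step 5.} Since $B\ne A_5$, we have $\im B<\top$, and so $\tau\im B\neq\nabla$ by fullness. Being an intersection of relations in $\Eq^\circ$, the relation $\tau\im B$ lies in one that differs from $\nabla$. By Lemma~\ref{LemSimple}, it lies in $(L\times L)\cup\Delta$ for a proper subgroup $L$ of $A_5$. By Step~4, $L$ contains $V_w$ for every involution $w\in B$. These involutions generate $B$, so the order of $L$ is divisible by both $4$ and $10$. Then $L$ has index $3$, which is impossible in a simple group of order $60$.
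\end{proof}

\section{Conclusion}

The existence of a noetherian form places no exactness requirement on a factorization system. By Theorem~\ref{ThmExist}, it amounts to (A1) and (A2), and neither can be dropped. What distinguishes toposes and group-like structures is that a small form is available for them. Theorems~\ref{ThmOpt} and \ref{ThmProto} show that the reason for this is more general than an exact decomposition: over an orean bicategory, the extreme subquotients embed in every noetherian form, and they are noetherian exactly under (C1--3). Theorem~\ref{ThmMon} shows that some such hypothesis is needed, even for a pointed variety of algebras.

We have not characterized the bicategories that have an optimal noetherian form. Conditions (C1--3), or their duals, are sufficient, but we do not claim that they are necessary. In particular, we do not know which varieties have an optimal form, nor whether topological spaces have one.

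\begin{thebibliography}{99}

\bibitem{BB04} F.~Borceux and D.~Bourn, \emph{Mal'cev, protomodular, homological and semi-abelian categories}, Math. Appl. 566, Kluwer, 2004.

\bibitem{CKP93} A.~Carboni, G.~M.~Kelly and M.~C.~Pedicchio, Some remarks on Maltsev and Goursat categories, \emph{Appl. Categ. Structures} 1 (1993), 385--421.

\bibitem{CSZ25} B.~Clarke, G.~Scherer and N.~Zeilberger, The free bifibration on a functor, arXiv:2511.07314.

\bibitem{DJK26} K.~Dayaram, Z.~Janelidze and R.~M.~Kerario, On proximity subgroups of groups, arXiv:2611.11185.

\bibitem{DJN26} K.~Dayaram, Z.~Janelidze and F.~van Niekerk, Transfer theory for noetherian forms, arXiv:2609.33469.

\bibitem{GJ19} A.~Goswami and Z.~Janelidze, Duality in non-abelian algebra IV. Duality for groups and a universal isomorphism theorem, \emph{Adv. Math.} 349 (2019), 781--812.

\bibitem{J24} G.~Janelidze, Ideally exact categories, \emph{Theory Appl. Categ.} 41 (2024).

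\bibitem{J26} Z.~Janelidze, Noetherian forms of free non-symmetric operads, arXiv:2609.10501.

\bibitem{JN26} Z.~Janelidze and F.~van Niekerk, Toposes have an optimal noetherian form, \emph{J. Pure Appl. Algebra} 230 (2026), Paper No.~108340; arXiv:2304.03814.

\bibitem{M37} H.~M.~MacNeille, Partially ordered sets, \emph{Trans. Amer. Math. Soc.} 42 (1937), 416--460.

\bibitem{vN} F.~van Niekerk, On the construction of noetherian forms for algebraic structures, \emph{Theory Appl. Categ.}

\bibitem{W41} P.~M.~Whitman, Free lattices, \emph{Ann. of Math.} 42 (1941), 325--330.

\end{thebibliography}

\end{document}
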